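\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=140mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\g}{\widetilde{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gs}{\mathfrak{gs}(\mathbb A)}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dGS}{d_{\mathrm{GS}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A short proof of the Barmeier--Frégier theorem on deformations of diagrams of algebras}
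\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathbb A=(A_U\to A_W\leftarrow A_V)$ be a diagram of associative algebras over a field of characteristic $0$. Using higher derived brackets, S.~Barmeier and Y.~Frégier equipped its Gerstenhaber--Schack complex with an explicit L$_\infty$ structure whose Maurer--Cartan elements are the deformations of $\mathbb A$. We give a short self-contained proof of their theorem. We first sum the Maurer--Cartan series in closed form, and then deduce all generalized Jacobi identities at once from the operator identity
\[
D(DF-FD)+(DF-FD)D=D^2F-FD^2 .
\]
\end{abstract}

\tableofcontents

\section{Introduction}

A variety $X$ covered by two affine open sets $U,V$ is determined by the diagram $\mathcal O_X(U)\to\mathcal O_X(U\cap V)\leftarrow\mathcal O_X(V)$. Deforming the two arrows changes the gluing, and deforming the three products leads to quantizations. The theory in which both vary together goes back to M.~Gerstenhaber and S.\,D.~Schack \cite{GS}, and W.~Lowen and M.~Van den Bergh \cite{LV} related it to deformations of Abelian categories of sheaves.

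In \cite[Thm.~4.7, Props.~4.9, 4.14]{BF} S.~Barmeier and Y.~Frégier showed that the Gerstenhaber--Schack complex of any diagram of this shape carries an explicit L$_\infty$ structure whose Maurer--Cartan elements are exactly the deformations of the diagram, formal or not. Their proof applies two general results to an auxiliary Lie algebra of cochains with mixed inputs. Th.~Voronov's theorem on higher derived brackets \cite{V1,V2} supplies the Jacobi identities, and a theorem of Frégier--Zambon \cite[Thm.~3]{FZ} describes the Maurer--Cartan elements.

Several other constructions are known. The most direct, and the closest to ours, is that of D.~Borisov \cite[\S 2.2]{B} for a single morphism. He defines brackets of the same shape using tensor coalgebras, splits the Jacobi identities into eight kinds of composites, and cancels these in four groups by comparing signs. The result is then twisted by the given morphism. Frégier--Markl--Yau \cite{FMY} start from a minimal model of a coloured operad, and Dolgushev--Willwacher \cite[\S 3.1]{DW} treat morphisms of general homotopy algebras. Diagrams of arbitrary shape, which we do not consider, are handled by homotopy transfer in Dinh Van--Lowen \cite{DL}, and by specially constructed operads in Hawkins \cite{H} and Dinh Van--Hermans--Lowen \cite{DHL1,DHL2}.

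Here we reverse the usual order of the argument. Before knowing that the brackets satisfy any Jacobi identity, we sum their Maurer--Cartan series $Q$. It is given by $D^2$ and $DF-FD$, where $D$ and $F$ extend the deformed products and arrows to tensor powers. If graded coefficients are allowed, the Jacobi identities all follow from one equation for $Q$, which takes two lines to check in terms of $D$ and $F$. Thus the formula that identifies the Maurer--Cartan elements also proves that the brackets form an L$_\infty$ algebra (Theorem~\ref{main}). The argument uses no theorem on derived brackets or operads. Compared with Borisov's verification, it needs no division into cases, no comparison of degree-dependent signs and no twisting step.

Our contribution is only this way of proving the theorem. The brackets are those of \cite{BF}, as we check in Proposition~\ref{same}. The operators $D$ and $F$ are the usual ones of the bar construction, also used in \cite{B}. The equation for $Q$ is a known form of the L$_\infty$ axioms (Remark~\ref{credit}). All the facts we need are proved below.

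\section{Gerstenhaber--Schack cochains}

Throughout, $\Bbbk$ is a field of characteristic $0$ and
\[
\mathbb A=\Big((A_U,\mu)\xrightarrow{\ \phi\ }(A_W,\xi)\xleftarrow{\ \psi\ }(A_V,\nu)\Big)
\]
is a diagram of associative $\Bbbk$-algebras. As in \cite{BF}, no conditions on units are imposed. For $n\geq0$ put
\begin{align*}
\g^n&=\Hom(A_U^{\otimes n+1},A_U)\oplus\Hom(A_V^{\otimes n+1},A_V)\oplus\Hom(A_W^{\otimes n+1},A_W),\\
\fa^n&=\Hom(A_U^{\otimes n+1},A_W)\oplus\Hom(A_V^{\otimes n+1},A_W),
\end{align*}
and let $M=\mu\oplus\nu\oplus\xi\in\g^1$ and $\Phi=\phi\oplus\psi\in\fa^0$. We write $x_U,x_V,x_W$ and $a_U,a_V$ for the components of $x\in\g$ and $a\in\fa$. Juxtaposition of maps means composition, and formulae are read componentwise. For instance, the $U$-component of $x\Phi^{\otimes q}-\Phi x$ is $x_W\phi^{\otimes q}-\phi x_U$.

\begin{definition}
The (reduced, truncated) \emph{Gerstenhaber--Schack complex} of $\mathbb A$ has components $\mathrm C^{0,q}=\g^{q-1}$ and $\mathrm C^{1,q}=\fa^{q-1}$ for $q\geq1$. With the signs used in \cite[Prop.~4.9]{BF}, its differential on $\mathrm C^{p,q}$ is $\dGS=(-1)^{p+q}\dH+d_\Delta$. Here $d_\Delta x=x\Phi^{\otimes q}-\Phi x$ on $\mathrm C^{0,q}$, $d_\Delta=0$ on $\mathrm C^{1,q}$, and
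\begin{align*}
(\dH c)(u_0,\dots,u_q)={}&u_0\,c(u_1,\dots,u_q)+\sum_{i=1}^q(-1)^i c(u_0,\dots,u_{i-1}u_i,\dots,u_q)\\
&+(-1)^{q+1}c(u_0,\dots,u_{q-1})\,u_q,
\end{align*}
where $A_U$ and $A_V$ act on $A_W$ through $\phi$ and $\psi$.
\end{definition}

\subsection{Cochains as operators on words}

Place $A_U,A_V,A_W$ in degree $-1$. Elements of $\g^n$ and $\fa^n$ then become maps of degree $n$, and we use the Koszul sign rule throughout. For $Y\in\{U,V,W\}$ let $T_Y=\bigoplus_{q\geq1}A_Y^{\otimes q}$, whose pure tensors we call \emph{words}. Cochains are extended by zero to words of all other lengths.

A \emph{coefficient ring} is a finite-dimensional unital graded commutative $\Bbbk$-algebra $R$. For a graded vector space $L$ we write $L_R=R\otimes L$, with the total grading, and we extend multilinear maps to $L_R$ by the Koszul rule. In particular, \emph{odd maps anticommute with odd scalars}. Elements of $\g_R$ and $\fa_R$ act as $R$-linear maps on the spaces $R\otimes T_Y$, and their tensor products are taken over $R$. A homogeneous element may now have components of finitely many different arities.

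\begin{notation}
For $x\in\g_R$ and $f\in\fa_R^0$ put
\[
\hat x=\sum_{i,j\geq0}\id^{\otimes i}\otimes\, x\otimes\id^{\otimes j},
\qquad
\bar f=\sum_{q\geq1}f^{\otimes q}.
\]
Both sums are finite on each word. Following $\hat x$ and $\bar f$ by the projection onto words of length one gives back $x$ and $f$. The Gerstenhaber bracket is $[x,y]=x\hat y-(-1)^{|x||y|}y\hat x$.
\end{notation}

For $R=\Bbbk$, $m\in\g^1$ and $f\in\fa^0$, the cochains $m\hat m\in\g^2$ and $m\bar f-f\hat m\in\fa^1$ are
\begin{equation}\label{defects}
\begin{aligned}
(m\hat m)(u,v,w)&=m(m(u,v),w)-m(u,m(v,w)),\\
(m\bar f-f\hat m)(u,v)&=m(f(u),f(v))-f(m(u,v)).
\end{aligned}
\end{equation}
They both vanish if and only if the products $m$ and the arrows $f$ form a diagram of associative algebras.

\begin{lemma}\label{words}
For any coefficient ring $R$ and any $m\in\g_R^1$ and $f\in\fa_R^0$,
\[
\hat m^2=\sum_{i,j\geq0}\id^{\otimes i}\otimes\, m\hat m\otimes\id^{\otimes j},
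\qquad
\hat m\bar f-\bar f\hat m=\sum_{i,j\geq0}f^{\otimes i}\otimes(m\bar f-f\hat m)\otimes f^{\otimes j}.
\]
\end{lemma}

\begin{proof}
In $\hat m^2$, the terms in which the two copies of $m$ act on disjoint subwords occur in both orders, and they cancel because $m$ is odd. In the remaining terms one copy feeds into the other, which gives the first formula.

In $\hat m\bar f$, the map $m$ receives the outputs of consecutive copies of $f$, so $\hat m\bar f=\sum f^{\otimes i}\otimes m\bar f\otimes f^{\otimes j}$. In $\bar f\hat m$, the output of $m$ enters exactly one copy of $f$, so $\bar f\hat m=\sum f^{\otimes i}\otimes f\hat m\otimes f^{\otimes j}$. No signs arise because $f$ is even.
\end{proof}

\section{L$_\infty$ algebras via the Maurer--Cartan series}

Let $L$ be a graded vector space with graded symmetric multilinear brackets $\langle v_1,\dots,v_n\rangle$ of degree $1$, one for each $n\geq1$. Its \emph{Maurer--Cartan series} is
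\[
Q(\alpha)=\sum_{n\geq1}\frac1{n!}\langle\alpha^n\rangle,\qquad \alpha\in L_R^0,
\]
where $\alpha^n$ stands for $n$ entries equal to $\alpha$. We assume that this sum is finite for every coefficient ring $R$ and every $\alpha$.

\begin{definition}
The space $L$ is an \emph{L$_\infty[1]$ algebra} if the expression
\[
J(v_1,\dots,v_n)=\sum_{i=1}^n\sum_{\sigma}\epsilon(\sigma)\,\big\langle\langle v_{\sigma(1)},\dots,v_{\sigma(i)}\rangle,v_{\sigma(i+1)},\dots,v_{\sigma(n)}\big\rangle
\]
vanishes for all $n\geq1$ and all homogeneous $v_1,\dots,v_n$. Here $\sigma$ runs over the $(i,n-i)$-unshuffles and $\epsilon(\sigma)$ is the Koszul sign. A \emph{Maurer--Cartan element} is an $\alpha\in L^0$ with $Q(\alpha)=0$.
\end{definition}

\begin{lemma}\label{criterion}
Suppose that
\begin{equation}\label{invariance}
Q\big(\alpha+\tau Q(\alpha)\big)=Q(\alpha)
\end{equation}
for all coefficient rings $R$, all $\alpha\in L_R^0$ and all $\tau\in R$ of degree $-1$. Then $L$ is an L$_\infty[1]$ algebra.
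\end{lemma}

\begin{proof}
Given homogeneous $v_1,\dots,v_n$, let $R$ be the free graded commutative algebra on generators $\tau,t_1,\dots,t_n$ of degrees $-1,-|v_1|,\dots,-|v_n|$, modulo the squares of the generators. The elements $w_l=t_lv_l$ have degree $0$. Put $\alpha=w_1+\dots+w_n$. Since $\tau^2=0$,
\[
0=Q\big(\alpha+\tau Q(\alpha)\big)-Q(\alpha)
=\sum_{j\geq0}\frac{\langle\tau Q(\alpha),\alpha^j\rangle}{j!}
=-\tau\sum_{i\geq1,\,j\geq0}\frac{\langle\langle\alpha^i\rangle,\alpha^j\rangle}{i!\,j!}.
\]
The terms divisible by $t_1\cdots t_n$ are those in which each $w_l$ occurs exactly once. Among them, each choice of $i$ inner and $j=n-i$ outer entries occurs $i!\,j!$ times. Hence
\[
0=\tau J(w_1,\dots,w_n)=\pm\,\tau t_1\cdots t_n\,J(v_1,\dots,v_n),
\]
where the second equality is the $R$-multilinearity of $J$. As $\tau t_1\cdots t_n\neq0$, we get $J(v_1,\dots,v_n)=0$.
\end{proof}

\begin{remark}\label{credit}
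Lemma~\ref{criterion} expresses the familiar view of an L$_\infty$ structure as a homological vector field \cite{K}, and (\ref{invariance}) is the Bianchi identity (see for example \cite{JRSW}). Making all entries even by means of auxiliary scalars is the ``even rules'' principle \cite{DM}. The formulation with an odd parameter is, to the best of our recollection, the one used by Fresse--Turchin--Willwacher \cite{FTW}.
\end{remark}

\section{The L$_\infty$ structure on the Gerstenhaber--Schack complex}

Let $\gs=\g[1]\oplus\fa$ and write $sx=x[1]$, so that $s\colon\g\to\g[1]$ is a map of degree $-1$. The symbol $|x|$ always denotes the degree in $\g$. For $n\geq 0$ and homogeneous $x\in\g$ and $a_1,\dots,a_n\in\fa$, define an element of $\fa$ by
\begin{equation}\label{insertion}
\begin{aligned}
\{x;a_1,\dots,a_n\}={}&\sum_{\sigma\in\mathfrak S_n}\ \sum_{i_0,\dots,i_n\geq0}\epsilon(\sigma)\,
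x\big(\Phi^{\otimes i_0}\otimes a_{\sigma(1)}\otimes\Phi^{\otimes i_1}\otimes\dots\otimes a_{\sigma(n)}\otimes\Phi^{\otimes i_n}\big)\\
&-\begin{cases}
\Phi\hat x & n=0,\\
(-1)^{|x||a_1|}a_1\hat x & n=1,\\
0 & n\geq2.
\end{cases}
\end{aligned}
\end{equation}
The first line inserts $a_1,\dots,a_n$ into distinct inputs of $x_W$ and fills the other inputs with $\Phi$. For $n=0$ we write $\{x\}=x\bar\Phi-\Phi\hat x$.

\begin{definition}\label{brackets}
The brackets of $\gs$ are
\begin{align*}
\langle sx\rangle&=-s[M,x]\oplus\{x\}, &
\langle a_1,\dots,a_n\rangle&=\{M;a_1,\dots,a_n\},\\
\langle sx,sy\rangle&=(-1)^{|x|}s[x,y], &
\langle sx,a_1,\dots,a_n\rangle&=\{x;a_1,\dots,a_n\}
\end{align*}
for $n\geq1$, extended by graded symmetry. All other brackets are zero.
\end{definition}

These brackets are graded symmetric of degree $1$. Their degree-dependent signs are exactly those of the Koszul rule (for instance, $(-1)^{|x|}$ comes from moving $s$ past $x$), so the same formulae hold over every coefficient ring. Moreover, (\ref{insertion}) vanishes once $n$ exceeds the number of inputs of $x$, so $Q(\alpha)$ is always a finite sum.

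\begin{proposition}\label{closed}
Let $R$ be a coefficient ring and let $\alpha=sx\oplus a\in\gs_R^0$. Put $m=M+x$ and $f=\Phi+a$. Then
\[
Q(\alpha)=-s(m\hat m)\oplus(m\bar f-f\hat m).
\]
\end{proposition}

\begin{proof}
We have $|x|=1$ and $|a|=0$, so Definition~\ref{brackets} gives
\[
Q(\alpha)=-s\big([M,x]+\tfrac12[x,x]\big)\oplus\Big(\sum_{n\geq0}\frac1{n!}\{m;a^n\}-\{M\}\Big).
\]
Here $[M,x]+\frac12[x,x]=m\hat m-M\hat M$. When all $a_l$ equal $a$, the $n!$ permutations in (\ref{insertion}) contribute equally. The first lines of the terms $\frac1{n!}\{m;a^n\}$ therefore add up to the expansion of $\sum_q m(\Phi+a)^{\otimes q}=m\bar f$, and the second lines add up to $-(\Phi+a)\hat m=-f\hat m$. Finally, $M\hat M=0$ and $\{M\}=0$ by (\ref{defects}), since $\mathbb A$ is a diagram of associative algebras.
\end{proof}

Both parts of the main result follow from this formula.

\begin{theorem}\label{main}
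With the brackets of Definition~\ref{brackets}, the following hold.
\begin{enumerate}
\item $\gs$ is an L$_\infty[1]$ algebra.
\item For any $\widetilde M=\widetilde\mu\oplus\widetilde\nu\oplus\widetilde\xi\in\g^1$ and $\widetilde\Phi=\widetilde\phi\oplus\widetilde\psi\in\fa^0$, the element $\widetilde M[1]\oplus\widetilde\Phi$ is a Maurer--Cartan element of $\gs$ if and only if
\[
(A_U,\mu+\widetilde\mu)\xrightarrow{\ \phi+\widetilde\phi\ }(A_W,\xi+\widetilde\xi\,)\xleftarrow{\ \psi+\widetilde\psi\ }(A_V,\nu+\widetilde\nu)
\]
is a diagram of associative algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Proposition~\ref{closed} for $R=\Bbbk$, combined with (\ref{defects}).

For (i) we verify (\ref{invariance}). Let $\alpha,m,f$ be as in Proposition~\ref{closed} and let $\tau\in R$ have degree $-1$. Since $\tau s=-s\tau$, replacing $\alpha$ by $\alpha'=\alpha+\tau Q(\alpha)$ replaces $m$ and $f$ by
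\[
m'=m+\tau\,m\hat m,\qquad f'=f+\tau(m\bar f-f\hat m).
\]
Put $D=\hat m$, $F=\bar f$ and $K=DF-FD$, and define $D',F',K'$ in the same way from $m',f'$. By Lemma~\ref{words} and $\tau^2=0$,
\[
D'=D+\tau D^2,\qquad F'=F+\tau K.
\]
As $\tau$ anticommutes with $D$ and commutes with $F$, we obtain
\begin{align*}
(D')^2&=D^2+\tau\,(D^3-D^3)=D^2,\\
K'&=K+\tau\,(D^2F-FD^2-DK-KD)=K.
\end{align*}
The projections of $D^2$ and $K$ onto words of length one are $m\hat m$ and $m\bar f-f\hat m$, and likewise with primes. Hence $Q(\alpha')=Q(\alpha)$ by Proposition~\ref{closed}, and Lemma~\ref{criterion} applies.
\end{proof}

It remains to identify the underlying complex and to check that $\gs$ is the very algebra of \cite{BF}.

\begin{proposition}\label{unary}
The unary bracket of $\gs$ is the Gerstenhaber--Schack differential.
\end{proposition}

\begin{proof}
For $a\in\fa^n$ we have $\langle a\rangle=M(a\otimes\Phi+\Phi\otimes a)-(-1)^na\hat M$. Its value on $u_0\otimes\dots\otimes u_{n+1}$ is
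\begin{align*}
&a(u_0,\dots,u_n)\,\Phi(u_{n+1})+(-1)^n\,\Phi(u_0)\,a(u_1,\dots,u_{n+1})\\
&\qquad+(-1)^n\sum_{i=1}^{n+1}(-1)^ia(u_0,\dots,u_{i-1}u_i,\dots,u_{n+1}),
\end{align*}
so $\langle a\rangle=(-1)^n\dH a$. The same evaluation with $\id$ in place of $\Phi$ gives $[M,x]=(-1)^n\dH x$ for $x\in\g^n$. Since $\{x\}=d_\Delta x$, we get $\langle sx\rangle=(-1)^{n+1}s(\dH x)\oplus d_\Delta x$.
\end{proof}

We recall the definition used in \cite{BF}. Let $\mathfrak g$ be spanned by $\g$ and all maps $A_{Y_0}\otimes\dots\otimes A_{Y_n}\to A_W$ with $Y_i\in\{U,V,W\}$. It carries the Gerstenhaber bracket, in which an insertion is zero unless the output and the input lie in the same algebra. Let $P\colon\mathfrak g\to\fa$ be the projection killing all the other summands, and put $P_\Phi=P\exp[-,\Phi]$. The brackets of $(\g[1]\oplus\fa)^{P_\Phi}_M$ are given by the formulae of Definition~\ref{brackets}, with $\{x;a_1,\dots,a_n\}$ replaced by $P_\Phi[\dots[x,a_1],\dots,a_n]$.%
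\footnote{We use the sign of $\langle sx,sy\rangle$ in Voronov's theorem as stated in \cite[Thm.~2]{FZ}. The exponent $|x|+1$ printed in \cite{BF} agrees with it when $|x|$ is read there as the degree of $x[1]$. This reading is needed to obtain the equation $[M+\widetilde M,M+\widetilde M]=0$ in their proof. Also, we take $\Phi=\phi\oplus\psi$ as in the proof of \cite[Prop.~4.9]{BF}, and not its negative as printed in \cite[Prop.~4.4]{BF}.}

\begin{proposition}\label{same}
For $n\geq0$, $x\in\g$ and $a_1,\dots,a_n\in\fa$,
\[
P_\Phi[\dots[x,a_1],\dots,a_n]=\{x;a_1,\dots,a_n\}.
\]
Hence $\gs=(\g[1]\oplus\fa)^{P_\Phi}_M$, and Theorem~\ref{main} gives \cite[Thm.~4.7]{BF}.
\end{proposition}

\begin{proof}
Elements of $\fa$ have their output in $A_W$ and no input in $A_W$. In particular $[\fa,\fa]=0$.

If $x=x_U\oplus x_V$, then $Px=0$, the bracket $[x,a]=-(-1)^{|x||a|}a\hat x$ lies in $\fa$ for every $a\in\fa$, and any further bracket with $\fa$ vanishes. This gives the second line of (\ref{insertion}).

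If $x=x_W$, each successive bracket with an element of $\fa$ inserts that element into an input of $x_W$ which is still free. Thus $a_1,\dots,a_n$ are inserted into distinct inputs, with the Koszul sign of the order in which they end up. Next, $\frac1{k!}[-,\Phi]^k$ fills each set of $k$ remaining inputs with $\Phi$ exactly once. Finally, $P$ keeps the terms in which no input is left free and the inserted maps are all $U$-components or all $V$-components. This gives the first line of (\ref{insertion}).
\end{proof}

\begin{remark}
Each formula in the proofs of Theorem~\ref{main} and Proposition~\ref{unary} involves one algebra or one arrow at a time. These proofs therefore apply unchanged over any small category in which no two non-identity arrows are composable, with one factor of $\g$ for each object and one factor of $\fa$ for each non-identity arrow. This includes the star-shaped diagrams of \cite[Rem.~4.1]{BF}.
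\end{remark}

\subsection{Formal deformations and obstructions}

The order-by-order calculus of \cite[\S 4.1]{BF} follows from the same formulae. Let $m=\sum_{i\geq0}M_i\hbar^i$ and $f=\sum_{i\geq0}\Phi_i\hbar^i$, where $|\hbar|=0$, $M_0=M$ and $\Phi_0=\Phi$, and put $\alpha=s(m-M)\oplus(f-\Phi)$. By Proposition~\ref{closed}, applied modulo each power of $\hbar$, the equation $Q(\alpha)=0$ says that for all $n$
\[
\sum_{i+j=n}M_i\hat M_j=0
\qquad\text{and}\qquad
\sum_{i+j+k=n}M_i(\Phi_j\otimes\Phi_k)=\sum_{i+j=n}\Phi_iM_j .
\]

Suppose that these equations hold below some order $n\geq1$, and work modulo $\hbar^{n+1}$, so that $Q(\alpha)=\hbar^n\omega$ with $\omega\in\mathrm C^{0,3}\oplus\mathrm C^{1,2}$. For every $\beta$ of degree $0$ we have
\[
Q(\alpha+\hbar^n\beta)=\hbar^n(\omega+\dGS\beta).
\]
Adjoining a scalar $\tau$ of degree $-1$ and taking $\beta=\tau\omega$, we see from (\ref{invariance}) that $\dGS\omega=0$. The same formula shows that $M_n$ and $\Phi_n$ can be corrected to solve the equations of order $n$ if and only if the class of $\omega$ in $\mathrm H^3_{\mathrm{GS}}(\mathbb A)$ vanishes.

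\end{document}
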